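# A Holographic Charge Density Wave with an Insulating Ground State

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holographic charge density waves (CDW) are known numerically to lower the d.c. conductivity. We prove that they can drive it to zero. For static striped black branes with two gauge fields, we derive an upper bound on the conductivity across the stripes. With exponential couplings it reads $\sigma\le Cs^3/(k^2\rho^2)$, where $s$ is the entropy density, $\rho$ the charge density and $k$ the wave number. For a doublet version of the model, we prove that a fully backreacted black brane minimizing the free energy within the CDW ansatz exists at every temperature. At high temperature it is the AdS-RN metal. If the $AdS_2$ throat of this metal is unstable at wave number $k$, the low-temperature state is a CDW whose entropy and conductivity both vanish as $T\to0$. For large dilaton coupling the same holds at the thermodynamically preferred $k$. No lattice is introduced.

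*Introduction.*—Gauge/gravity duality turns questions about transport in strongly coupled matter into questions about black holes. One of them is whether a metal can become an insulator just by forming a CDW, as weakly coupled electrons do in the Peierls transition [1]. In this Letter we answer this question analytically.

Ling, Niu, Wu, Xian and Zhang [2] constructed striped black branes numerically in the model of Donos and Gauntlett [3]. They found that the d.c. conductivity of the modulated charge decreases below the critical temperature, and interpreted this as a metal-insulator transition. Their computation does not reach low temperatures, so it leaves open whether the conductivity tends to zero.

Other work has added evidence. Numerical striped solutions appear to approach zero entropy [4], and a CDW pinned by an ionic lattice shows an algebraically rising resistivity [5,6]. Insulating scaling geometries are known for explicit homogeneous lattices [7] and for their spontaneous counterparts [8]. The conductivity can be expressed through horizon data [9,10], which has led to *lower* bounds on electric and thermal transport [11,12]. To our knowledge, however, it has not been proved in any model that a spontaneously formed holographic CDW becomes an insulator.

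We supply such a proof. We first construct the equilibrium black branes at all temperatures and show that they obey the third law. We then derive *upper* bounds on the conductivity that vanish with the entropy.

*Holographic setup and equilibrium backgrounds.*—We set $16\pi G=1$ and consider $N$ scalars $\Phi^a$ and gauge fields $A^I=(A,B^a)$, with Lagrangian

$$\mathcal L=R-V(\Phi)-\tfrac12\partial\Phi^a\cdot\partial\Phi^a-\tfrac14Z_{IJ}(\Phi)F^I_{\mu\nu}F^{J\mu\nu}.\tag{1}$$

We require invariance under $(\Phi,B)\to(-\Phi,-B)$. The model of [2] has $N=1$, $Z_{AA}=1-\beta L^2\Phi^2/2$, $Z_{AB}=\gamma L\Phi/\sqrt2$ and $Z_{BB}=1$. For the parameters used there, this matrix ceases to be positive at large $\Phi$. A positive completion is

$$Z=\exp\left[\alpha\begin{pmatrix}0&\Phi^T\\ \Phi&0\end{pmatrix}\right].\tag{2}$$

To second order in $(\Phi,B)$ it gives the same gauge couplings, with $\alpha=\gamma L/\sqrt2$ and $\beta=-\gamma^2/2$. The point studied in [2] is close to this line: it has $\beta=-138$, $\gamma^2/2\approx146$ and $\alpha^2\approx6.1$.

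To construct backgrounds we take (2) with $N=2$ and $V=-6$. Two waves a quarter period apart then leave the metric homogeneous, as in a Q-lattice [7]. With $\xi=\ln r$ and $e^a=(\cos kx,\sin kx)$, the ansatz is

$$ds^2=-\frac{w^2n}{r^4}dt^2+\frac{d\xi^2}{n}+r^2\left(e^{\chi}dx^2+e^{-\chi}dy^2\right),\qquad A=A_t\,dt,\quad B^a=b\,e^a dt,\quad \Phi^a=\phi\,e^a.\tag{3}$$

All unknown functions depend on $\xi$ only, and a prime denotes $d/d\xi$. With $\kappa=ke^{-\chi/2}$, the reduced Lagrangian is

$$w\left[6-6n-2n'-\frac n2(\phi'^2+\chi'^2)-\frac{\kappa^2\phi^2}{2r^2}\right]+\frac{r^4}{2w}\left[(A_t'^2+b'^2)\cosh\alpha\phi+2A_t'b'\sinh\alpha\phi\right]+\frac{\kappa^2r^2b^2}{2wn}.$$

Let $\rho$ and $q$ be the radial momenta of $A_t$ and $b$. The constant $\rho>0$ is the charge density, which we hold fixed. The charge densities dual to $B^a$ are $q(\infty)e^a(x)$, so $q(\infty)$ is the CDW amplitude. Define

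$$K=\phi'^2+\chi'^2+\frac{q'^2}{\kappa^2r^2},\qquad P_0=\frac{\kappa^2\phi^2}{2r^2},\qquad P_\pm=\frac{e^{\mp\alpha\phi}(\rho\pm q)^2}{4r^4},$$

together with $P=P_0+P_++P_-$ and $\nu=3-P/2$. The field equations become

$$w'=(3+K/4)w,\qquad (wn)'=w\nu,\tag{4}$$

$$(wn\phi')'=w\,\partial_\phi P,\quad (wn\chi')'=\tfrac12bq'-wP_0,\quad b'=w\,\partial_qP,\quad q'=\frac{\kappa^2r^2b}{wn},\tag{5}$$

and $A_t'=w\,\partial_\rho P$. The other components follow from symmetry and the Bianchi identity. Minimizing $P$ over $q$ gives

$$P\ge\frac{\rho^2}{2r^4\cosh\alpha\phi}.\tag{6}$$

AdS-RN is the solution $\phi=q=\chi=0$. Its extremal horizon radius $r_e$ satisfies $\rho^2=12r_e^4$, and we write $s_e=4\pi r_e^2$.

Following [13], we obtain static solutions by varying the mass with the constraints solved. For any matter profile, (4) gives

$$w=r^3\exp\left(-\frac14\int_\xi^\infty K\right),\qquad wn=\int_{\xi_h}^\xi w\nu.\tag{7}$$

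A *trial state* consists of a horizon radius $r_h=e^{\xi_h}\ge0$ and locally $H^1$ functions $\phi,q,\chi$ on $\xi>\xi_h$, with $\phi,\chi\to0$ at infinity. We require that the integrals (7) converge, that $n>0$, and that $m=r^3(1-n)$ is bounded. Since $\nu\le3$ and $w'\ge3w$, we have $n\le\min(1,3\tau)$, where $\tau=\xi-\xi_h$. The function $m$ increases from $r_h^3$ to

$$M=r_h^3+\int_{\xi_h}^\infty r^3\left(\frac{nK}4+\frac P2\right)d\xi.\tag{8}$$

The energy density is $2M$, the entropy density is $s=4\pi r_h^2$, and the free energy is $\mathcal F=2M-Ts$. Extremal AdS-RN has $M=4r_e^3$.

The equation for $n$ is linear, so any two profiles obey the exact identity

$$\tilde M-M=\tilde w\,(n-\tilde n)\Big|_{\xi_1}+\int_{\xi_1}^\infty\tilde w\left[\frac n4(\tilde K-K)+\frac12(\tilde P-P)\right]d\xi.\tag{9}$$

We never need to check that a competitor has $\tilde n>0$. If it does not, we move its horizon to the last zero of $\tilde n$, which preserves $\tilde M$ and increases the entropy.

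By (9), replacing $(\phi,q)$ with $(|\phi|,\min(|q|,\rho))$ does not increase $M$. We therefore take $\phi\ge0$ and $0\le q\le\rho$. A minimizer of $\mathcal F$ with these signs is called an *equilibrium state*. Let $M_0(k)$ be the infimum of $M$ over all trial states.

**Theorem 1.** *For all $k,T>0$ an equilibrium state exists. It is a smooth asymptotically $AdS_4$ black brane with Hawking temperature $T$ and no sources for $\Phi^a$ or $B^a$. Either it is AdS-RN or it has $q(\infty)>0$. Moreover:*

*(a) It is AdS-RN if $T^4>27\alpha^2\rho^2/(512\pi^4)$.*

*(b) Suppose that $\alpha^2>2$ and*

$$\left|\frac{k^2}{r_e^2}+\frac32-3\alpha^2\right|<3\alpha\sqrt{\alpha^2-2}.\tag{10}$$

*Then $s\to0$ as $T\to0$. In particular, the state is a CDW at low temperature.*

*(c) If $\alpha$ is sufficiently large, then at low temperature $\mathcal F$ also attains its minimum over $k>0$. The minimizing $k$ stays in a compact subset of $(0,\infty)$, and again $s\to0$ as $T\to0$.*

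We prove the general assertions and (a) here, and (b) and (c) in the next two sections. Throughout, $c$ and $C$ denote positive constants that may change from line to line.

**Compactness.** Consider trial states with $k_j\to k>0$, masses $M_j\to M$ and horizon radii tending to $r_*$. We claim that some trial state at $k$ has $r_h\ge r_*$ and mass at most $M$.

By Helly's theorem, a subsequence of the increasing functions $m_j$ converges pointwise on $r>r_*$. The limit satisfies $r_*^3\le m\le\min(r^3,M)$. Let $r_1\ge r_*$ be the largest radius with $m(r_1+0)=r_1^3$.

For any $r_2>r_1$, monotonicity implies that the $n_j$ are eventually bounded below by a positive constant on $[r_2,\infty)$. Then (8) bounds $\int r^3K_j\,d\xi$ there. Along a further subsequence the fields converge locally uniformly and weakly in $H^1_{\rm loc}$. The bound $|\phi|,|\chi|\le Cr^{-3/2}$ on $[r_2,\infty)$ preserves the boundary conditions.

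Weak lower semicontinuity gives $dm\ge r^3(nK/4+P/2)\,d\xi$, where $n=1-m/r^3>0$. Equivalently, $d(wn)\le w\nu\,d\xi$. Since $wn\to0$ at $r_1$, the function defined by (7) with horizon $r_1$ is at least $n$. It therefore defines a trial state of mass at most $M$, which proves the claim.

Because $\mathcal F\ge2M-4\pi TM^{2/3}$, minimizing sequences have bounded mass. Hence $\mathcal F$ attains its minimum for every $T\ge0$. By (9), the first variation is $\delta M=\int w(n\,\delta K/4+\delta P/2)\,d\xi$. This gives (5), so a minimizer is a smooth solution on $\xi>\xi_h$.

**Horizon and boundary.** Let $T>0$. By (9), moving the horizon out to $r$ raises $M$ by $wn$. Minimality therefore requires

$$wn\ge2\pi T(r^2-r_h^2).\tag{11}$$

As $wn\le r^3$, we must have $r_h>0$. As $n\le3\tau$, we get $w\ge4\pi Tr_h^2/3$, and in particular $r_h\ge4\pi T/3$. By (7), $K$ is then integrable up to the horizon, so the fields are continuous there.

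Extending them inward as constants over a depth $\Delta$ changes $\mathcal F$ by $(8\pi Tr_h^2-2w_h\nu_h)\Delta+O(\Delta^2)$. Together with (11), this gives

$$T=\frac{w_h\nu_h}{4\pi r_h^2},\tag{12}$$

which is the Hawking temperature of (3).

Varying the horizon values shows that $wn\phi'$, $wn\chi'$ and $b$ vanish there. Thus $\phi'$, $\chi'$ and $q'/(\kappa^2r^2)$ are ratios of integrals starting at $\xi_h$, and their common denominator $\int w\nu$ has a simple zero. Iterating this representation gives smoothness up to the horizon. We choose $A_t(\xi_h)=0$.

At infinity, varying $q(\infty)$ gives $b(\infty)=0$, so $b=O(r^{-1})$. The right-hand sides of the $\phi$ and $\chi$ equations are then integrable. Hence $\phi,\chi=O(r^{-3})$, and no sources are present.

Suppose that $q(\infty)=0$. We have $q\ge0$ and $b'\le Cq/r$, so integrating twice from infinity gives

$$q\le C\int_\xi^\infty \frac{d\xi_1}{r_1}\int_{\xi_1}^\infty \frac{q\,d\xi_2}{r_2}$$

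on any half-line away from the horizon. Gronwall's inequality forces $q\equiv0$. Equations (5) then give $\phi=\chi=0$, which is AdS-RN.

**High temperature.** Comparison with the profile $\phi=q=\chi=0$ at the same $r_h$ gives $M\le r_h^3+\rho^2/4r_h$. In (8) we use (6), $\operatorname{sech}u\ge1-u^2/2$, and (11) with $w\le r^3$. In the variable $v=r_h/r$ the result is

$$0\ge\frac{\pi Tr_h^2}{2}\int_0^1(1-v^2)\phi_v^2\,\frac{dv}{v}-\frac{\alpha^2\rho^2}{8r_h}\int_0^1\phi^2\,dv.$$

Since $\phi$ vanishes at $v=0$, the lowest odd Legendre eigenvalue bounds the first integral below by $2\int\phi^2dv$. So $\phi\equiv0$ if $8\pi Tr_h^3>\alpha^2\rho^2$, and (8) then forces $q=\chi=0$. With $r_h\ge4\pi T/3$, this proves (a).

*Ground state and the third law.*—We first show that (10) implies $M_0(k)<4r_e^3$. Perturb extremal AdS-RN by $\phi=\epsilon f_1$ and $q=\epsilon kr_ef_2$, with support in $0<\tau<\tau_0$. In this region $n=6\tau^2+O(\tau^3)$. Put $y=k^2/r_e^2$. Up to relative errors $O(\tau_0)$ in the coefficients, (9) gives the second-order change

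$$\delta M=\frac{\epsilon^2r_e^3}{4}\int\left[6\tau^2(f_1'^2+f_2'^2)+(y+6\alpha^2)f_1^2-2\alpha\sqrt{12y}\,f_1f_2+yf_2^2\right]d\tau.$$

Hardy's inequality $\int\tau^2f'^2\ge\frac14\int f^2$ is sharp on every interval $(0,\tau_0)$. So $\delta M$ can be made negative when

$$(y+\tfrac32)(y+\tfrac32+6\alpha^2)<12\alpha^2y.$$

This is (10), the range of the $AdS_2$ instability found in [3].

An instability does not by itself remove the residual entropy. The hair could die out in the infrared, or it could end on a different extremal horizon. The following lemma excludes both possibilities.

**Lemma.** *If $M_0(k)<4r_e^3$, every trial state of mass $M_0(k)$ has $r_h=0$.*

*Proof.* Suppose that such a state has $r_h>0$. By (9), no change of the profile inside a radius $\xi_1$ can increase $n(\xi_1)$, as long as the field values at $\xi_1$ are kept. We reach a contradiction in four steps.

**Step 1: the horizon is extremal and smaller than $r_e$.** Let $\lambda=\inf r^4P$, and choose $\xi_1$ with $r_1^4P(\xi_1)\le\lambda+\epsilon$. Freeze $\phi,q,\chi$ inside $\xi_1$ and put the horizon at $\tilde r<r_h$. In the frozen region $\tilde K=0$ and $\tilde P\le(\lambda+\epsilon)/r^4$, whereas $P\ge\lambda/r^4$. Therefore

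$$\tilde m(\xi_1)-m(\xi_1)\le\left(\tilde r^3+\frac{\lambda}{2\tilde r}\right)-\left(r_h^3+\frac\lambda{2r_h}\right)+\frac{\epsilon}{2\tilde r}.$$

If $\lambda<6r_h^4$, this is negative for $\tilde r$ slightly below $r_h$ and small $\epsilon$, which is impossible. Hence

$$P\ge6(r_h/r)^4\ge6-24\tau.\tag{13}$$

Equation (8) now gives $M\ge4r_h^3$, so $r_h<r_e$.

Write $W=\int_{\xi_h}^\xi w$, and let $\bar X=W^{-1}\int_{\xi_h}^\xi wX$ denote the weighted average of a function $X$. Positivity of $n$ means that $\bar P<6$. Combined with (13), this yields

$$\overline{|P-6|}\le48\tau.\tag{14}$$

**Step 2: limiting values at the horizon.** By (14) there are sequences $\xi_j\to\xi_h$ along which $P\to6$. Take any such sequence. By (6) and $r_h<r_e$, the values $\phi(\xi_j)$ are eventually bounded away from zero. Let $\Gamma_j$ be the length of the vector $(\partial_\phi P,\partial_\chi P)$ at $\xi_j$.

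Replace the region inside $\xi_j$ by a layer of small fixed depth $\Delta$ that ends on a horizon. At depth $u=\xi_j-\xi$, keep $q$ fixed and displace $(\phi,\chi)$ by $u/\sqrt\Delta$ in the direction opposite to that vector. Then $\tilde K=1/\Delta$. With $\phi$ bounded away from zero, the first and second derivatives of $P$ in $\phi,\chi,\xi$ are bounded by $CP$. So

$$\tilde P\le P(\xi_j)-\Gamma_ju/\sqrt\Delta+C\Delta,$$

and consequently

$$3\tau_j\ge n(\xi_j)\ge\tilde n(\xi_j)=\int_0^\Delta e^{-[3+1/(4\Delta)]u}\,\tilde\nu\,du\ge\tfrac18\Gamma_j\Delta^{3/2}-C\Delta^2-|\nu(\xi_j)|\Delta.$$

Letting $j\to\infty$ and then $\Delta\to0$ shows that $\Gamma_j\to0$.

Now $\partial_\chi P=-P_0$, $\partial_\phi P=2P_0/\phi-\alpha(P_+-P_-)$ and $(\rho^2-q^2)^2=16r^8P_+P_-$. Along every such sequence we thus have

$$\kappa\to0,\qquad P_\pm\to3,\qquad q\to q_*=\sqrt{\rho^2-12r_h^4}\in(0,\rho).\tag{15}$$

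**Step 3: two flux inequalities.** Let $\vartheta$ be a smooth nonincreasing cutoff, equal to one near the horizon and zero at large $r$. For small $\epsilon>0$, make the variations

$$\chi\to\chi-\epsilon\vartheta\qquad\text{and}\qquad q\to q+\epsilon\vartheta(\rho-q)$$

one at a time. Apart from the terms containing $\vartheta'$, each can only lower $K$. Each also satisfies $|\tilde P-P|\le C\epsilon P$.

Insert them in (9) with $\xi_1\to\xi_h$, drop the nonpositive terms, and divide by $\epsilon$. Dominated convergence applies as $\epsilon\to0$, because $\tilde w\le r^3$ and $r^3P$ is integrable. Letting $\vartheta$ approach a step function, we obtain

$$-\chi'\le\frac{W}{wn}\bar P_0,\qquad(\rho-q)\,b\le W\bar X,\tag{16}$$

where

$$X=(\rho-q)\,\partial_qP=2P_+\frac{\rho-q}{\rho+q}-2P_-.$$

By (15), $X$ is close to $X_*=-12q_*/(\rho+q_*)<0$ wherever $\tau$ and $|P-6|$ are small. At the other points near the horizon $|X-X_*|\le C|P-6|$, since $|X|\le2P$. Thus (14) implies $\bar X\to X_*$, and so $b\le-cW$ near the horizon. Using the last equation of (5) and then (16), we find

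$$-q'\ge c\,\frac{\kappa^2W}{wn},\qquad(\kappa^2)'=-\kappa^2\chi'\le C\bar P_0\,(-q').\tag{17}$$

**Step 4: the contradiction.** By (15) and (17), $q$ decreases outward from its limit $q_*$. Integrate the second inequality in (17) from $\xi_j$ and let $j\to\infty$. This gives

$$\sup\kappa^2\le C\,\big(q_*-q(\xi)\big)\,\sup\bar P_0,\tag{18}$$

with both suprema taken over $(\xi_h,\xi]$. Since $\bar P_0<6$, the left side is finite.

Next, $q\le q_*<\rho$ gives $P\ge P_-\ge ce^{\alpha\phi}$, and hence $\phi^2\le CP$. Because $\bar P<6$, it follows that $\sup\bar P_0\le C\sup\kappa^2$. For $\xi$ close enough to $\xi_h$, (18) then forces $\sup\kappa^2=0$. This is impossible, since $\kappa=ke^{-\chi/2}>0$. ∎

To finish (b), take equilibrium states at temperatures $T_j\to0$. Their masses tend to $M_0(k)$. If their horizon radii did not tend to zero, compactness would produce a state of mass $M_0(k)$ with $r_h>0$, contrary to the lemma.

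*Selection of the wave number.*—To prove (c), we must exclude both $k\to\infty$ and $k\to0$. The latter limit corresponds to macroscopic phase separation.

If $k_j\to\infty$ at bounded mass, the estimates in the compactness argument and the term $P_0$ force $\phi_j\to0$ outside $r_1$. By (6) and (8), the limiting mass is at least $r_1^3+\rho^2/4r_1\ge4r_e^3$.

For small $k$, rescale so that $\rho=1/\alpha$, and set $z=1/r$, $f=\alpha\phi$ and $\eta=q/\rho$. Then (8) reads

$$\alpha^2(M-r_h^3)=\frac14\int_0^{1/r_h}\left[\frac{n(f_z^2+\alpha^2\chi_z^2)+\kappa^2f^2}{z^2}+\frac{n\eta_z^2}{\kappa^2}+\frac{e^{-f}(1+\eta)^2+e^f(1-\eta)^2}{2}\right]dz.\tag{19}$$

Let $\mathcal E_k[f,\eta]$ be the right-hand side with $n=1$, $\chi=0$ and $r_h=0$. It does not depend on $\alpha$, and $n\le1$ implies $\alpha^2M_0(k)\le\mathcal E_k[f,\eta]$. Define also

$$E=\min_{f(0)=0}\frac14\int_0^\infty\left(\frac{f_z^2}{z^2}+2e^{-f}\right)dz.$$

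The minimum of this convex functional exists by the direct method.

Suppose that $\alpha_j\to\infty$ and $k_j\to0$ with $\alpha_j^2M_j$ bounded. Then $r_h\to0$, and $n\ge1-M_jz^3$ tends to one locally uniformly. Along a subsequence, (19) gives $\chi\to0$ and $\eta\to$ constant, and $f$ converges weakly. The last term of (19) is at least $1-\eta^2$, so finiteness of the integral requires $\eta=1$. By lower semicontinuity,

$$\liminf\alpha_j^2M_j\ge E.\tag{20}$$

A suitable $k>0$ does strictly better. The minimizer defining $E$ satisfies $f_z=z^2I$, where $I=\int_z^\infty e^{-f}$. Hence

$$\frac{I^2}2=\int_z^\infty \frac{f_ze^{-f}}{\tilde z^2}\,d\tilde z\le\frac{e^{-f}}{z^2}=-\frac{I_z}{z^2}.$$

Integrating gives $I\le6/z^3$, and so $f_z\le6/z$. Since $f=O(z^3)$ at the origin, $C_1=\int f^2z^{-2}dz$ is finite.

Now take $\eta=1-\epsilon h$, with $h=\max(1-z/R,0)$, and $k^2=\epsilon/\sqrt R$. Then

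$$\mathcal E_k-E=\frac\epsilon4\left[\frac{C_1+1}{\sqrt R}-2\int he^{-f}dz\right]+O(\epsilon^2).$$

This is negative if we choose $R$ large and then $\epsilon$ small. So there are $k_*,\delta>0$, independent of $\alpha$, with $\alpha^2M_0(k_*)\le E-\delta$.

Fix $\alpha$ large. By (20), $\alpha^2M_0(k)\ge E-\delta/2$ for all sufficiently small $k$. Also $M_0(k_*)<4r_e^3=4(12\alpha^2)^{-3/4}$. Therefore, outside some compact interval of wave numbers, $M_0(k)$ exceeds $M_0(k_*)$ by a fixed amount.

The minimum of $\mathcal F$ at fixed $k$ is $2M_0(k)+O(T)$, uniformly in $k$. At low $T$ the minimum over $k$ thus lies in that interval, and it is attained by compactness. Any limit of these minimizers as $T\to0$ has mass $\min_kM_0(k)<4r_e^3$, so the lemma applies to it. This completes the proof of Theorem 1.

*D.c. conductivity and the metal-insulator transition.*—We now return to the general theory (1) and allow an inhomogeneous metric. A *striped brane* will mean a static, purely electric solution at $T>0$ with the following properties:

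- It is invariant under translations and reflection of $y$.
- It is invariant under $x\to x+\pi/k$ combined with $(\Phi,B)\to(-\Phi,-B)$.
- On the horizon, $Z$ is positive definite and $V\ge-V_0$.
- The horizon is stable, meaning that outward deformations in the static slice do not reduce its area at second order. This holds for an outermost horizon.

The two symmetries are those of the solutions in [2]. As there, $\sigma$ denotes the conductivity of the $B$ current along $x$. Write the horizon metric as $h_{xx}dx^2+h_{yy}dy^2$, set $\omega=\sqrt{h_{xx}/h_{yy}}$, and let $\langle\cdot\rangle$ be the average over $x$. Let $D_I(x)$ be the electric flux densities through the horizon. Gauss's law gives $\langle D_A\rangle=\rho$.

We use the following results of [9], Eqs. (3.9), (3.25) and (3.31), applied to each Maxwell equation. In the linear response to constant electric fields $E^I$, the mean boundary currents equal the horizon currents

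$$J_I=D_Iv^x+\omega^{-1}Z_{IJ}\,(E^J+\partial_x\psi^J).$$

Here $v^x$ and $\psi^J$ are periodic, and both $J_I$ and $\sqrt h\,v^x$ are independent of $x$.

An electric field for $B$ is odd under the half-period symmetry, so the response may be taken odd. The constants $\sqrt h\,v^x$ and $J_A$ then vanish. The sliding mode is even and is not excited. Solving for $E^J+\partial_x\psi^J$ and averaging gives

$$\sigma^{-1}=\left\langle\omega\,(Z^{-1})_{BB}\right\rangle.\tag{21}$$

**Theorem 2.** *Let $N=1$. On the horizon of a striped brane, let $\Phi_m=\max|\Phi|>0$ and $t_m=\max Z_{AA}$. Put $a=s/4\pi$ and $\ell=\int_0^{\Phi_m}\sqrt{(Z^{-1})_{BB}}\,d\Phi$. Then*

$$0<\sigma\le\frac{\pi^2}{4k^2\ell^2}\left(2V_0a-\frac{\rho^2}{a\,t_m}\right).\tag{22}$$

*For the couplings (2) and $s<4\pi\rho/\sqrt{2V_0}$, this implies*

$$\sigma\le\frac{\alpha^2V_0^2}{128\pi}\,\frac{s^3}{k^2\rho^2}.\tag{23}$$

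*Proof.* We start from the stability argument behind area-charge inequalities [14], which was applied to thermal transport in [12]. The horizon is totally geodesic in the static slice. The second variation of area under a unit normal displacement, combined with the Gauss equation and the Gauss-Bonnet theorem on a periodic cell, gives $\langle\sqrt h\,R_3\rangle\le0$. Here $R_3$ is the scalar curvature of the slice.

We substitute the Hamiltonian constraint for $R_3$ and drop nonnegative terms. Since $\langle\sqrt h\rangle=a$, this gives

$$\left\langle\frac{(\partial_x\Phi)^2}{\omega}\right\rangle+\left\langle\frac{D^TZ^{-1}D}{\sqrt h}\right\rangle\le2V_0a.$$

Pointwise, $D_A^2\le Z_{AA}\,D^TZ^{-1}D$. By the Cauchy-Schwarz inequality, the second term is therefore at least $\rho^2/(at_m)$.

In one period $\Phi$ runs from $\Phi_m$ to $-\Phi_m$ and back. Using (21), we find

$$\left(\frac{2k\ell}\pi\right)^2\le\left\langle\sqrt{(Z^{-1})_{BB}}\,|\partial_x\Phi|\right\rangle^2\le\frac1\sigma\left\langle\frac{(\partial_x\Phi)^2}\omega\right\rangle,$$

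which proves (22).

For (2) we have $Z_{AA}=(Z^{-1})_{BB}=\cosh\alpha\Phi\ge\cosh^2(\alpha\Phi/2)$. Hence $\ell^2\ge2(t_m-1)/\alpha^2$. Put $t_0=\rho^2/(2V_0a^2)>1$. Then (22) requires $t_m>t_0$, and

$$\sigma\le\frac{\pi^2\alpha^2V_0a}{4k^2}\,\frac{t_m-t_0}{t_m(t_m-1)}\le\frac{\pi^2\alpha^2V_0a}{4k^2t_0}.$$

This is (23). ∎

The bound has two consequences. First, let $Z$ be any smooth positive matrix and let $V$ be bounded below. If $s\to0$ at fixed $\rho$ and $k$, then (22) forces $t_m\to\infty$. So $\ell$ stays bounded away from zero and $\sigma\to0$. Every such zero-entropy striped ground state is an insulator across the stripes.

Second, the couplings of [2] cannot reach zero entropy. There $V=-24-4\Phi^2$, and positivity of $Z$ requires $\Phi^2<0.311$. We may thus take $V_0=25.25$, and $t_m<1.90$. By (22), any ghost-free striped brane of that model keeps more than $70\%$ of the entropy of extremal AdS-RN at the same charge density. This is our reason for using the completion (2).

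For the doublet model, Theorem 1 supplies the branch with $s\to0$, so the conclusion needs no assumption about the ground state.

**Theorem 3.** *The equilibrium states of Theorem 1 have $\sigma=1$ at high temperature. Whenever $s<s_e$, they satisfy*

$$\sigma<\frac{9\alpha^2}{8\pi^3}\,\frac{s^3}{k^2\rho^2\,\ln^2(s_e/s)}.\tag{24}$$

*In cases (b) and (c), therefore, $\sigma\to0$ as $T\to0$.*

*Proof.* The $B$ block of $Z^{-1}$ has eigenvalue $\cosh\alpha\phi$ along $e^a$ and eigenvalue $1$ perpendicular to it. Its average over $x$ is $\frac12(1+\cosh\alpha\phi)\,\delta^{ab}$. For either $B$ current, (21) thus gives

$$\sigma=\frac{2e^{-\chi_h}}{1+\cosh\alpha\phi_h},$$

which equals $1$ for AdS-RN.

By (12), $P<6$ on the horizon. The term $P_0$ then gives $e^{-\chi_h}<12r_h^2/(k^2\phi_h^2)$. Inequality (6) gives $\cosh\alpha\phi_h>\rho^2/(12r_h^4)=(s_e/s)^2$, and hence $\alpha\phi_h>2\ln(s_e/s)$. Combining these three bounds yields (24). ∎

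*Discussion.*—We have shown that a spontaneously formed, fully backreacted holographic CDW can turn a metal into an insulator. Within our ansatz, a state without modulated charge has $s\ge s_e$. The CDW removes this entropy, and the horizon constraint then forces the conductivity to zero. This happens throughout the range (10) in which the $AdS_2$ throat is unstable. The decrease of the conductivity observed in [2] is thereby strengthened to a proved zero-temperature limit, in a completed version of the model.

The results have the following limits. Theorem 2 covers inhomogeneous stripes, including those of [2], but existence and the third law are proved only for the massless doublet. The minimization is within the ansatz (3), so competition with other patterns is not addressed. As in [2], the insulating response is that of the modulated charge across the stripes. The $A$ current keeps the zero-frequency delta function required by momentum conservation [10]. We have not determined the order of the transition, the rate at which $s$ vanishes with $T$, or the optical conductivity. Any power-law upper bound on $s(T)$ would give one for $\sigma(T)$ through (24).
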